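\documentclass[11pt]{amsart}

\usepackage{microtype}
\usepackage{enumerate}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand\abs[1]{\lvert #1\rvert}
\newcommand{\mm}{\operatorname{mm}}
\newcommand{\bw}{\operatorname{bw}}
\newcommand{\tw}{\operatorname{tw}}
\newcommand{\mmw}{\operatorname{mmw}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\row}{\mathrm{row}}
\newcommand{\col}{\mathrm{col}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}

\title[Dominating set and maximum matching width]{Maximum matching width: product decompositions and a faster algorithm for dominating set}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We solve Dominating Set in time $O^*(3^{(2\omega/3+\eps)k})$, for every $\eps>0$, on a graph that comes with a branch decomposition of maximum matching width $k$. With the bound $\omega\le 9/4$ on the exponent of matrix multiplication this is $O^*(5.197^k)$. It improves on the $O^*(8^k)$ algorithm of Jeong, S\ae ther and Telle. For linear decompositions we obtain $O^*((3+\eps)^k)$, and here the base $3$ is optimal under the primal pathwidth SETH. Both algorithms count the dominating sets of every size. They rest on a decomposition of sparse tensor networks into few products of small factors, which we derive from the crossing identity behind the recent refutation of ETH. When no decomposition is supplied, we lower the running time from $O^*(512^{\mmw(G)})$ to $O^*(35.54^{\mmw(G)})$.
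\end{abstract}
\maketitle

\section{Introduction}

Treewidth $\tw(G)$ and branchwidth $\bw(G)$ are the classical parameters for dynamic programming on graphs, and Dominating Set is a standard test case for both. Given an optimal decomposition, it can be solved in time $O^*(3^{\tw(G)})$ \cite{RBR}, or in time $O^*(3^{\omega\bw(G)/2})$ \cite{BLRV}, where $\omega$ is the exponent of matrix multiplication. The first bound was shown to be tight under SETH in \cite{LMS}. That hypothesis has fallen together with ETH \cite{Anthropic,OpenAIETH}, but Lampis \cite{Lampis} proved the same lower bound under the weaker primal pathwidth SETH, of which we know no refutation.

Maximum matching width, or mm-width, was introduced by Vatshelle \cite{Vatshelle}. It measures a cut by the largest matching across it, and it can be as small as a third of the treewidth. Jeong, S\ae ther and Telle \cite{JST} characterized it by subtrees of a tree and used this to solve Dominating Set in time $O^*(8^k)$, given a branch decomposition of mm-width $k$. To our knowledge this is still the best bound. Their tables have only $3^k$ entries. The expensive case is a node where three disjoint sets of $k$ vertices meet, with an arbitrary graph between them, and there the algorithm goes through all $2^{3k}$ subsets.

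In this paper we solve Dominating Set, for every $\eps>0$, in time
\[
O^*\bigl(3^{(2\omega/3+\eps)k}\bigr)
\]
given a branch decomposition of mm-width $k$ (Theorem~\ref{thm:main}). The recent bound $\omega\le 9/4$ \cite{OpenAIMM,DLSW} turns this into $O^*(5.197^k)$, and the earlier bound $\omega<2.3714$ \cite{ADVXXZ} already gives $O^*(5.68^k)$. The ratio $\tw(G)/k$ above which mm-width gives the faster algorithm thus drops from $1.893$ to $1.5$. For linear decompositions, on which the algorithm of \cite{JST} takes time $O^*(4^k)$, we get $O^*((3+\eps)^k)$. This matches the lower bound of Lampis. A separate and simpler argument treats the case where only $G$ is given, and replaces the running time $O^*(512^{\mmw(G)})$ of \cite{JST} by $O^*(35.54^{\mmw(G)})$.

The faster join comes from a structural result on tensor networks (Theorem~\ref{thm:product}), which implies the following.

\bigskip

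Let a function of $k$ variables over a fixed domain be the value of a network with $O(k)$ boxes of bounded size. Then, for every $\eps>0$, it is a sum of $O(2^{\eps k})$ products of functions on disjoint sets of at most $\eps k$ variables, and this sum can be found in time $O^*(2^{\eps k})$.

\bigskip

The partition of the variables changes from one product to the next, which is why the statement can hold even when the network is an expander. Our proof adapts the subexponential algorithm for 3-SAT of \cite{Anthropic}, in the form given by Gaspers \cite{Gaspers}. The crossing identity, its use on a grid, and the balancing by a second moment argument all come from there; see also Fischer \cite{Fischer} for a related identity. Those algorithms evaluate a network to a number, which does not suffice for a join, whose inputs are tables of exponential size. We carry free variables through the recursion and stop it early, to get an identity that can be applied to arbitrary tables. Each product is then handled by the device Strassen \cite{Strassen} used to bound the asymptotic rank of a $d\times d\times d$ tensor by $d^{2\omega/3}$. Short sums of Kronecker products have been used in a similar spirit, for other tensors, in \cite{BKKN}.

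Section 2 fixes notation. Section 3 proves the product decomposition, and Section 4 contains the algorithms. Section 5 discusses the gap that remains.

\section{Definitions}

Graphs $G=(V,E)$ are simple, have $n$ vertices and, to avoid trivial cases, at least one edge. For $D\subseteq V$, the set $N[D]$ consists of $D$ and all its neighbors, and $D$ is \emph{dominating} if $N[D]=V$. We write $[k]=\{1,\dots,k\}$, and $\one[\cdot]$ for the indicator of a statement. Logarithms are binary.

A \emph{branch decomposition} of $G$ is a tree $T$ of maximum degree at most $3$ whose leaves are identified with the vertices of $G$. Each edge of $T$ splits the leaves into two sets $Y$ and $V\setminus Y$, and $\mm(Y)$ is the largest size of a matching of $G$ between these sets. The \emph{mm-width} of $T$ is the maximum of $\mm(Y)$ over its edges, and $\mmw(G)$ is the minimum over all $T$. We call $T$ \emph{linear} if deleting its leaves leaves a path or nothing. To \emph{root} $T$ is to subdivide an edge and take the new node as the root.

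A \emph{$q$-state system} on $G$ consists of a set $\Sigma$ of $q\ge2$ states, an integer weight $c_v(s)$ for each $v\in V$ and $s\in\Sigma$, and for each edge a set of forbidden pairs of states for its two ends. A coloring $\sigma:V\to\Sigma$ is \emph{legal} if no edge receives a forbidden pair. The \emph{partition function} is
\[
Z=\sum_{\sigma\text{ legal}}\ \prod_{v\in V}c_v(\sigma(v)).
\]

Let $\Omega$ be a finite set with $\abs\Omega\ge2$. A \emph{network} over a finite index set $I$ is a loopless multigraph, whose vertices we call \emph{boxes} and whose edges we call \emph{wires}, with the following data. The set $I$ is partitioned into possibly empty sets $I_p$, one for each box $p$. Each box has a table $F_p:\Omega^{I_p}\times\{0,1\}^{\partial p}\to\mathbb Z$, where $\partial p$ is the set of wires at $p$. The \emph{value} of the network is the function on $\Omega^I$ given by
\[
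F(\xi)=\sum_{w}\ \prod_p F_p(\xi|_{I_p},w|_{\partial p}),
\]
where $w$ runs over all assignments of one bit to each wire. The \emph{load} of $p$ is $\abs{I_p}+\abs{\partial p}$.

Two operations preserve the value. To \emph{merge} a set of boxes, replace them by one box whose table is the product of their tables, summed over the bits on the wires inside the set. If their loads add up to $\ell$, the new box has load at most $\ell$, and its table is found by going through at most $\abs\Omega^\ell$ assignments. Merging the empty set gives a box with table $1$. Conversely, suppose the table of a box is written as $\sum_{j=1}^rP_jQ_j$, where the $P_j$ depend on one part of its arguments and the $Q_j$ on the other. To \emph{split} the box, replace it by two boxes joined by $\lceil\log r\rceil$ wires that encode $j$. Unused codes get the entry $0$.

The notation $O^*$ hides polynomial factors in the size of the graph and its decomposition, in the parameters $k$ and $L$ and the number of boxes, and in the bit length of the given integers. Constants may depend on $q$, on $\Omega$ and on the accuracy parameters. We take $\omega$ over $\mathbb Q$, where it has the same value as over $\mathbb C$ \cite[Chapter~15]{BCS}. Thus, for every $\theta>0$, two $N\times N$ integer matrices with $b$-bit entries can be multiplied in time $N^{\omega+\theta}(b+\log N)^{O(1)}$.

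\section{Sums of products representation for sparse networks}

\subsection{Crossings in a grid}
We will place the boxes of a network in a square grid and then merge either the rows or the columns. The two diagonals of a rectangle cross both between its rows and between its columns. The following lemma trades them for a sum of two terms, each of which is cheaper in one direction. It is due to \cite{Anthropic} and appears as Lemma~8 in \cite{Gaspers}. We repeat its short proof.

\begin{lemma}[Crossing lemma \cite{Anthropic,Gaspers}]\label{lem:cross}
For $x,y,u,v\in\{0,1\}^\lambda$ let $K(x,y,u,v)=\one[x=v]\,\one[y=u]$. Then $K=K_\row+K_\col$, where
\[
K_\row=\sum_{j}P_j(x,y)\,Q_j(u,v),\qquad K_\col=\sum_{j}P'_j(x,u)\,Q'_j(y,v),
\]
and each sum has at most $12^{\lambda/2}$ terms. All these functions take integer values of $O(\lambda)$ bits and can be tabulated in time $2^{O(\lambda)}$.
\end{lemma}

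\begin{proof}
For single bits one checks that
\[
\one[x=v]\,\one[y=u]=(x-y)(v-u)+\one[x=u]\,\one[y=v].
\]
Multiplying this identity over all coordinates gives $K=\sum_{S\subseteq[\lambda]}K_S$, with
\[
K_S=\prod_{i\in S}(x_i-y_i)(v_i-u_i)\prod_{i\notin S}\one[x_i=u_i]\,\one[y_i=v_i].
\]
Let $K_\row$ be the sum of the $K_S$ with $\abs S\ge\lambda/2$, and $K_\col$ the sum of the others.

The function $x_i-y_i$ and the indicators of $(x_i,y_i)=(0,0),(1,1),(0,1)$ form a basis over $\mathbb Z$ for the integer functions of $(x_i,y_i)$. Their products over all $i$ form a basis for the integer functions of $(x,y)$. For fixed $(u,v)$, the expansion of $K_S$ in this basis uses only products with the factor $x_i-y_i$ at every $i\in S$. So $K_\row$ uses only products with at most $\lambda/2$ other factors, and there are at most $2^\lambda3^{\lambda/2}=12^{\lambda/2}$ of them. These are the $P_j$, and their coefficients are the $Q_j(u,v)$.

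For $K_\col$ argue in the same way with the basis formed by $\one[x_i=u_i]$ and the indicators of $(x_i,u_i)=(1,1),(0,1),(1,0)$. Here the first basis function occurs at every $i\notin S$, hence at more than $\lambda/2$ coordinates. Carrying out the expansions gives the bounds on time and bit length.
\end{proof}

To use the lemma we need the wires to be spread evenly over the grid. A random placement does this, as in \cite[Lemma~10]{Gaspers}. We also have to keep track of the indices.

\begin{lemma}\label{lem:place}
Let $g\ge2$ be an integer. Consider a network with $\abs I\le L$ and $m\le L$ wires, in which every box has load at most $L/g^{16}$. Its boxes can be placed in the cells of a $g\times g$ grid so that
\begin{enumerate}
\item the loads in each cell add up to at most $4L/g^2$, and
\item any two distinct cells are joined by at most $2m/g^4+L/g^5$ wires.
\end{enumerate}
\end{lemma}

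\begin{proof}
Place the boxes independently and uniformly at random. All loads together add up to $\abs I+2m\le3L$. So the sum of the loads in a given cell has mean at most $3L/g^2$. Its variance is at most the sum of the squared loads, which is at most $3L^2/g^{16}$.

The number of wires between two given cells is a sum of $m$ indicators and has mean $2m/g^4$. Wires without a common end have independent indicators, and a wire shares an end with at most $2L/g^{16}$ wires, itself included. So the variance is at most $2L^2/g^{16}$.

There are at most $g^4$ quantities of these two kinds. By Chebyshev's inequality, each exceeds its mean by more than $L/g^5$ with probability at most $3/g^6$. Since $3/g^2<1$, there is a placement in which none does.
\end{proof}

\subsection{The product decomposition}
One round of the construction removes a constant fraction of the wires, while the boxes stay small compared with the whole network.

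\begin{lemma}\label{lem:round}
For every $\eta>0$ there is $\mu>0$ such that the following holds for all sufficiently large $L$. Given a network with $\abs I\le L$, with $m\le L$ wires and with all loads at most $\mu L$, we can compute in time $O^*(\abs\Omega^{\eta L})$ a constant number of networks over $I$ such that
\begin{enumerate}
\item their values add up to the value of the given network, and
\item each has at most $0.95m+\eta L$ wires, and all its loads are at most $\eta L$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take a large integer $g\ge\max\{2,13/\eta\}$, put $\mu=g^{-16}$, and let $L\ge200g^5$. As long as there are two boxes of load at most $\mu L/2$, merge them. This leaves at most $6/\mu+1$ boxes, all of load at most $\mu L$, and creates no wires. We can therefore find a placement as in Lemma~\ref{lem:place} by trying all placements. Merge the boxes in each cell, and put
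\[
\lambda=\lceil 2m/g^4+L/g^5\rceil,\qquad\text{so that}\qquad 200\le\lambda\le 2m/g^4+2L/g^5\le3L/g^4.
\]
Add dummy wires until any two cells that differ in both row and column are joined by exactly $\lambda$ wires. A dummy wire does not change the value if one of its ends forces its bit to be $0$ and the other end ignores it.

Each such pair of cells is a diagonal of exactly one of the $\binom g2^2$ rectangles of the grid. For the rectangle with rows $i<i'$ and columns $j<j'$, cut the wires of both diagonals and attach the loose ends to a new box with table $K$. The arguments $x,y,u,v$ of $K$ are the bits on the wires from the cells $(i,j)$, $(i,j')$, $(i',j)$, $(i',j')$, in this order. The value is unchanged. It is linear in each table, so by Lemma~\ref{lem:cross} it is the sum of the values of $2^{\binom g2^2}$ networks, in which every new box has the table $K_\row$ or $K_\col$.

Fix one of these networks. Suppose that at least half of the new boxes have the table $K_\row$; the other case is the same with rows and columns exchanged. Split every new box into an upper half with arguments $x,y$ and a lower half with arguments $u,v$. For $K_\row$ this takes at most $\lceil\frac\lambda2\log12\rceil\le1.8\lambda$ wires, as $\lambda\ge200$. For $K_\col$ it takes $2\lambda$ wires, which simply pass on $x$ and $y$. Now merge each row of the grid together with the halves attached to it.

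The surviving wires are those between two halves and those between two cells of one column. Their number is at most
\[
1.9\lambda\binom g2^2+\lambda g\binom g2\le0.475\,g^4\lambda+\tfrac12g^3\lambda\le0.95m+3L/g.
\]
Next we add up the loads of the boxes merged into one row. The cells contribute at most $4L/g$, plus at most $g^3\lambda$ for dummy wires. There are at most $g^3/2$ halves, each of load at most $4\lambda$. The total is at most $4L/g+3g^3\lambda\le13L/g\le\eta L$. This bounds the load of the new box, and it shows that the merge takes time $O^*(\abs\Omega^{\eta L})$. The tables of Lemma~\ref{lem:cross} take time $2^{O(L/g^4)}$, which is within the bound when $g$ is large enough.
\end{proof}

\begin{theorem}\label{thm:product}
For every $\eps>0$ there is $\mu>0$ such that the following holds for all sufficiently large $L$. Given a network with $\abs I\le L$, with at most $L$ wires and with all loads at most $\mu L$, we can in time $O^*(2^{2\eps L})$ write its value as a sum of $O(2^{\eps L})$ functions of the form
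\[
\prod_p\Phi_p(\xi|_{I_p}).
\]
Each of these functions has its own partition of $I$ into a constant number of sets $I_p$, of size at most $\eps L$, and the $\Phi_p$ are explicit integer tables.
\end{theorem}

\begin{proof}
Choose $r\ge1$ with $0.95^r\le\eps/2$, and let $\eta_r=\min\{1/20,\ \eps/(40\log\abs\Omega)\}$. For $j=r,\dots,1$, let $\eta_{j-1}$ be the smaller of $\eta_j$ and the constant $\mu$ that Lemma~\ref{lem:round} provides for $\eta=\eta_j$. Put $\mu=\eta_0$.

Run $r$ rounds. In round $j$, apply Lemma~\ref{lem:round} with $\eta=\eta_j$ to every network from the previous round. Before round $j$ all loads are at most $\eta_{j-1}L$. The number of wires never exceeds $L$, because $0.95+\eta_j\le1$. So the lemma applies each time. We end with a constant number of networks, each with a constant number of boxes of load at most $\eta_rL\le\eps L$, and with at most
\[
0.95^rL+20\eta_rL\le\eps L
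\]
wires. By definition, the value of such a network is a sum of products of the required form, one for each assignment of bits to its wires. Every table has at most $\abs\Omega^{\eta_rL}\le2^{\eps L}$ entries, which gives the time bound. A round increases the bit length of the entries at most polynomially, and the number of rounds is constant.
\end{proof}

\section{Faster DP for Dominating Set parameterized by mm-width}

We first express domination by a $3$-state system, through the usual inclusion--exclusion formula (see for instance \cite{NRD}). The states are $\mathsf d$, $\mathsf u$ and $\mathsf f$, for dominator, undominated and free, with weights $z$, $-1$ and $1$. An edge may not have one end in state $\mathsf d$ and the other in state $\mathsf u$. If $D$ is the set of vertices in state $\mathsf d$, then the vertices in state $\mathsf u$ form an arbitrary subset of $V\setminus N[D]$. Hence
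\begin{equation}\label{eq:dom}
Z=\sum_{D\subseteq V}z^{\abs D}\sum_{U\subseteq V\setminus N[D]}(-1)^{\abs U}=\sum_{D\text{ dominating}}z^{\abs D}.
\end{equation}
For $z=2^{n+1}$, the digits of $Z$ in base $z$ are the numbers of dominating sets of each size. So it is enough to compute partition functions, and we do this for any $q$-state system.

The dynamic programming runs along the representation of Jeong, S\ae ther and Telle. The statement below is what the forward direction of the proof of \cite[Theorem~3.5]{JST} constructs.

\begin{theorem}[\cite{JST}]\label{thm:subtrees}
Given $G$ and a rooted branch decomposition $T$, one can find in polynomial time, for each $v\in V$, a subtree $T_v$ of $T$ with at least one edge, such that
\begin{enumerate}[(i)]
\item $T_u$ and $T_v$ have a common node whenever $uv\in E$, and
\item an edge of $T$ with the set $Y$ of leaves on one side lies in at most $\max\{1,\mm(Y)\}$ of the subtrees.
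\end{enumerate}
\end{theorem}

Let $T$ have mm-width $k\ge1$. Assign each edge $uv$ of $G$ to one common node of $T_u$ and $T_v$. For a node $x$, let $A_x$ be the set of vertices whose subtree contains the edge from $x$ to its parent, with $A_x=\emptyset$ at the root. Then $\abs{A_x}\le k$. Let $V_x$ be the set of vertices whose subtree contains only descendants of $x$, where $x$ counts as its own descendant. An edge assigned to a descendant of $x$ has both ends in $V_x\cup A_x$.

For $\alpha\in\Sigma^{A_x}$ we define $t_x(\alpha)$ as the sum of $\prod_{v\in V_x}c_v(\sigma(v))$ over all colorings $\sigma$ of $V_x\cup A_x$ that extend $\alpha$ and are legal on the edges assigned to descendants of $x$. These numbers have polynomial bit length, and the only entry at the root is $Z$.

Let $x$ have children $y$ and $y'$. Write $A=A_x$, $B=A_y$, $C=A_{y'}$ and $X=A\cup B\cup C$. A missing child contributes the empty set and the table $1$. The vertices whose subtree contains $x$ are exactly those of $X$. So $V_x$ is the disjoint union of $V_y$, $V_{y'}$ and $X\setminus A$, and $V_y$ and $V_{y'}$ are disjoint from $X$. It follows that
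\begin{equation}\label{eq:rec}
t_x(\alpha)=\sum_\sigma t_y(\sigma|_B)\,t_{y'}(\sigma|_C)\prod_{v\in X\setminus A}c_v(\sigma(v)),
\end{equation}
where $\sigma$ runs over the colorings of $X$ that extend $\alpha$ and are legal on the edges assigned to $x$.

We bring \eqref{eq:rec} into a uniform shape. Every vertex of $X\setminus A$ lies in $B$ or $C$, so its weight can be multiplied into one of the two child tables. Number the vertices in each of $A$, $B$ and $C$, and pad each list to length $k$ with dummies. The child tables are extended by $0$ unless all their dummies have one fixed state, and the output is read with the dummies in that state. Now \eqref{eq:rec} becomes
\begin{equation}\label{eq:join}
t_A(\alpha)=\sum_{\beta,\gamma\in\Sigma^k}\Phi(\alpha,\beta,\gamma)\,t_B(\beta)\,t_C(\gamma)\qquad(\alpha\in\Sigma^k).
\end{equation}
Here $\Phi$ is the indicator that positions standing for the same vertex have the same state, and that the edges assigned to $x$ are legally colored. Thus $\Phi$ is \emph{pairwise}: it is the indicator of a conjunction of conditions, each on two of the $3k$ variables. We compute \eqref{eq:join} in three steps:
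\begin{enumerate}[(1)]
\item write $\Phi$ as a sum of few sparse networks,
\item write each network as a sum of few products, by Theorem~\ref{thm:product},
\item compute the join for each product by one matrix multiplication, and add up the results.
\end{enumerate}

Step (1) is the branching of Kleitman and Winston \cite{KW}, a simple case of sparsification \cite{IPZ}. We take $I=[k]$ and $\Omega=\Sigma^3$, and regard $\Phi$ as a function of the triples $\xi_i=(\alpha_i,\beta_i,\gamma_i)$. In particular, a set of indices always carries equally many variables from each of the three tables.

\begin{lemma}\label{lem:sparse}
For every $\theta>0$ there is a constant $d$ such that every pairwise $\Phi$ can be written, in time $O^*(2^{\theta k})$, as the sum of the values of at most $2^{\theta k}$ networks over $[k]$. Each network has $k$ boxes of load at most $d$, with entries in $\{0,1\}$.
\end{lemma}

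\begin{proof}
A \emph{token} is a variable together with a state, so there are $N=3qk$ tokens. An assignment \emph{uses} one token of each variable. Two tokens are in \emph{conflict} if some condition of $\Phi$ forbids using both. For a set $Y$ of tokens, let $\Phi_Y$ be the indicator of the assignments that use only tokens of $Y$ and no two tokens in conflict.

Fix an integer $\Delta\ge2$ and start with the set of all tokens, for which $\Phi_Y=\Phi$. If some $\tau\in Y$ is in conflict with more than $\Delta$ tokens of $Y$, let $Y_0=Y\setminus\{\tau\}$. Let $Y_1$ arise from $Y$ by deleting the tokens in conflict with $\tau$ and the other tokens of the variable of $\tau$. Distinguishing whether $\tau$ is used gives $\Phi_Y=\Phi_{Y_0}+\Phi_{Y_1}$, and we continue with both sets. A branch has at most $N$ steps, and at most $N/\Delta$ of them go to $Y_1$. So the number of final sets is at most $\sum_{j\le N/\Delta}\binom Nj\le2^{h(1/\Delta)N}$, where $h$ is the binary entropy function. For large $\Delta$ this is at most $2^{\theta k}$.

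For a final set $Y$, take one box for each $i\in[k]$, with index set $\{i\}$. Its table checks that the three tokens used by $\xi_i$ are in $Y$ and that no two of them are in conflict. For each conflict between tokens $\tau,\tau'\in Y$ of different boxes, add a wire. The box of $\tau$ checks that the bit on this wire is $1$ exactly when $\tau$ is used. The box of $\tau'$ checks that the bit is $0$ if $\tau'$ is used. For each $\xi$, exactly one assignment to the wires passes all checks of the first kind, so the value of the network is $\Phi_Y$. All loads are at most $d=1+3q\Delta$.
\end{proof}

For Step (3) we divide the factors into three groups and let each of the three tables take care of one group. This is Strassen's argument \cite{Strassen}, which does not need the factors to be equal.

\begin{lemma}\label{lem:mm}
Let $\theta>0$ and $\Phi=\prod_p\Phi_p(\xi|_{I_p})$, where the sets $I_p$ partition $[k]$ and have size at most $s$, and the $\Phi_p$ are given integer tables. Then \eqref{eq:join} can be computed in time $O^*(q^{(\omega+\theta)(2k/3+2s)})$. If $t_C$ has at most $q$ nonzero entries, it can be computed in time $O^*(q^{k+3s})$.
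\end{lemma}

\begin{proof}
Distribute the sets $I_p$ over three groups, always adding the next set to a group with the fewest indices. This partitions $[k]$ into $J_1,J_2,J_3$ with $\abs{J_i}\le k/3+s$. Let $\Psi_i$ be the product of the factors in group $i$, and let $\alpha^i,\beta^i,\gamma^i$ be the restrictions of $\alpha,\beta,\gamma$ to $J_i$. Define matrices $M_B$ and $M_C$ by
\begin{align*}
M_B[(\beta^1,\alpha^2),(\beta^3,\gamma^2)]&=\sum_{\beta^2}\Psi_2(\alpha^2,\beta^2,\gamma^2)\,t_B(\beta^1,\beta^2,\beta^3),\\
M_C[(\beta^3,\gamma^2),(\gamma^1,\alpha^3)]&=\sum_{\gamma^3}\Psi_3(\alpha^3,\beta^3,\gamma^3)\,t_C(\gamma^1,\gamma^2,\gamma^3).
\end{align*}
Since $\Phi=\Psi_1\Psi_2\Psi_3$, reordering the sum in \eqref{eq:join} gives
\[
t_A(\alpha)=\sum_{\beta^1,\gamma^1}\Psi_1(\alpha^1,\beta^1,\gamma^1)\,(M_BM_C)[(\beta^1,\alpha^2),(\gamma^1,\alpha^3)].
\]
Both matrices have at most $N=q^{2k/3+2s}$ rows and columns, so their product takes time $O^*(N^{\omega+\theta})$.

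The three displayed sums are computed one factor at a time, as in Yates' algorithm. For $M_B$ we start from $t_B$. The factor $\Phi_p$ sums out $\beta|_{I_p}$ and introduces $\alpha|_{I_p}$ and $\gamma|_{I_p}$ as new arguments. The matrix $M_C$ is symmetric to this. For $t_A$ we start from $M_BM_C$, and $\Phi_p$ sums out $\beta|_{I_p}$ and $\gamma|_{I_p}$ and introduces $\alpha|_{I_p}$. Every intermediate table has at most $q^{k+\max_i\abs{J_i}}\le q^{4k/3+s}$ entries, and each entry is a sum of at most $q^{2s}$ terms. So each factor costs $O^*(N^2)$.

For the last claim, treat each $\gamma$ with $t_C(\gamma)\ne0$ separately. With $\gamma$ fixed, the factor $\Phi_p$ sums out $\beta|_{I_p}$ and introduces $\alpha|_{I_p}$. All intermediate tables then have $q^k$ entries, each a sum of at most $q^s$ terms.
\end{proof}

\begin{theorem}\label{thm:system}
Fix $q\ge2$ and $\eps>0$. Given a $q$-state system on $G$ and a branch decomposition of mm-width $k$, the partition function can be computed in time $O^*(q^{(2\omega/3+\eps)k})$. If the decomposition is linear, it can be computed in time $O^*(q^{(1+\eps)k})$.
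\end{theorem}

\begin{proof}
We compute the tables $t_x$ from the leaves to the root, so it suffices to bound the time for one join \eqref{eq:join}. Let $\theta>0$ be small in terms of $\eps$. Apply Lemma~\ref{lem:sparse}, and put $L=dk$. Each resulting network has at most $L$ indices and at most $L$ wires. We apply Theorem~\ref{thm:product} to it with $\theta/d$ in place of $\eps$. Its hypotheses hold once $k$ exceeds a constant, since the loads are at most $d$. For smaller $k$ we evaluate \eqref{eq:join} directly.

In time $O^*(2^{3\theta k})$ this writes $\Phi$ as a sum of $O(2^{2\theta k})$ products whose factors have at most $\theta k$ indices each. As \eqref{eq:join} is linear in $\Phi$, we may apply Lemma~\ref{lem:mm} with $s=\theta k$ to every product and add the results. The total time is
\[
O^*\bigl(2^{3\theta k}\,q^{(\omega+\theta)(2/3+2\theta)k}\bigr),
\]
which is within the first bound for small $\theta$.

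If $T$ is linear, root it on the first edge of a longest path. Then every node with two children has a leaf as a child, and we let this child be $y'$. By Theorem~\ref{thm:subtrees}(ii) we have $\abs C\le1$ at every node, so $t_C$ has at most $q$ nonzero entries. The second bound of Lemma~\ref{lem:mm} gives time $O^*(2^{3\theta k}q^{(1+3\theta)k})$ per join.
\end{proof}

Taking $q=3$ in \eqref{eq:dom}, and noting that $3^{3/2}<5.197$, we arrive at the main result.

\begin{theorem}\label{thm:main}
Let $\eps>0$. Given a graph $G$ and a branch decomposition of mm-width $k$, a deterministic algorithm solves Dominating Set, and counts the dominating sets of every size, in time $O^*(3^{(2\omega/3+\eps)k})$. With $\omega\le9/4$ this gives time $O^*(5.197^k)$. If the decomposition is linear, the time is $O^*((3+\eps)^k)$.
\end{theorem}

A minimum dominating set is found by $n$ further runs. Go through the vertices $v$, and set $c_v(\mathsf d)=0$ whenever a dominating set of minimum size survives this change.

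The \emph{primal pathwidth SETH} states that for no $\eps>0$ can 3-SAT be solved in time $O^*((2-\eps)^p)$, given a path decomposition of width $p$ of the primal graph. Lampis \cite{Lampis} showed that it fails if Dominating Set can be solved in time $O^*((3-\eps)^p)$ for some $\eps>0$, given a path decomposition of width $p$.

\begin{corollary}
Under the primal pathwidth SETH, the infimum of all $c$ such that Dominating Set can be solved in time $O^*(c^k)$, given a linear branch decomposition of mm-width $k$, is exactly $3$.
\end{corollary}

\begin{proof}
The upper bound is Theorem~\ref{thm:main}. Given a path decomposition of width $p$, order the vertices by the first bag that contains them. All edges leaving an initial segment of this order are covered by the first bag containing the last vertex of the segment. So the linear branch decomposition with its leaves in this order has mm-width at most $p+1$, and the lower bound of Lampis applies.
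\end{proof}

Finally we turn to the case where only $G$ is given. The approach of \cite{JST} is to approximate the mm-width within a factor of $3$ and then run the algorithm for mm-width. It is better to use the separators directly, in the recursion of Robertson and Seymour \cite{RS}, with joins by matrix multiplication as in Dorn \cite{Dorn}. This does not need Section 3.

\begin{theorem}\label{thm:nodec}
Let $\eps>0$. Given only $G$, we can solve Dominating Set in time $O^*(3^{(\omega+1+\eps)\mmw(G)})$. With $\omega\le9/4$ this gives time $O^*(35.54^{\mmw(G)})$.
\end{theorem}

\begin{proof}
We try $k=1,2,\dots$ until the following recursion succeeds. A call receives an induced subgraph $H$ and a set $W\subseteq V(H)$ with $\abs W\le3k+1$. For each coloring of $W$ it returns the sum of $\prod_{v\in V(H)\setminus W}c_v(\sigma(v))$ over all extensions $\sigma$ that are legal on $H$. The call $(G,\emptyset)$ returns $Z$.

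If $W=V(H)$, we fill in the table directly. Otherwise, if $\abs W\le3k$, we add a vertex of $H$ to $W$, recurse, and sum over the weighted states of that vertex. If $\abs W=3k+1$, we try all partitions of $W$ into sets $W_1,W_2$ of size at most $2k$. For each we use a maximum flow to look for a set $S$ of at most $k$ vertices that meets all paths from $W_1$ to $W_2$ in $H$. This takes time $O^*(8^k)$, and the recursion fails if no $S$ is found.

There is no failure when $k\ge\mmw(G)$. Indeed, an optimal branch decomposition of $G$ has an edge with at most $2k$ vertices of $W$ on either side. If not, orient each edge towards its side with more than $2k$ of them. A sink is then an inner node whose at most three branches contain at most $k$ each, which is impossible. By K\"onig's theorem, the edges of $G$ across this cut have a vertex cover of size at most $k$, and its part in $H$ can serve as $S$.

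Let $V_1$ consist of $S$ and the components of $H-S$ that meet $W_1$, and let $V_2$ consist of $S$ and the other components. We recurse on $(H[V_i],W_i\cup S)$ for $i=1,2$, noting that $\abs{W_i\cup S}\le3k$. Every edge of $H$ lies in $H[V_1]$ or $H[V_2]$. So the table for $(H,W)$ is the product of the two returned tables, summed with weights over the colorings of $S\setminus W$. Put $j=\abs{S\setminus W}$. For each coloring of $S\cap W$, this is a product of a $3^{\abs{W_1\setminus S}}\times3^j$ matrix and a $3^j\times3^{\abs{W_2\setminus S}}$ matrix. We have $\abs{W_i\setminus S}\ge k+1-\abs{S\cap W}>j$, so both can be cut into square blocks of side $3^j$. The total time for the call is $O^*(3^{\abs W+(\omega-2+\eps)j})$, which is $O^*(3^{(\omega+1+\eps)k})$.

The two calls after a split have disjoint sets $V(H)\setminus W$, so each vertex is added to $W$ at most once. Every split directly follows such an addition. Hence there are $O(n)$ calls.
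\end{proof}

\section{Discussion}

We have lowered the base for Dominating Set parameterized by mm-width from $8$ to $3^{2\omega/3}+\eps$, and to $3+\eps$ for linear decompositions. Given both decompositions, our bound is better than that of \cite{BLRV} for branchwidth when the ratio $\bw(G)/\mmw(G)$ exceeds $4/3$, whatever the value of $\omega$. The constants hidden in Theorem~\ref{thm:product} are enormous, so Theorem~\ref{thm:main} is a statement about exponents and not a practical algorithm.

Theorem~\ref{thm:system} applies to other problems as well. With $\omega\le9/4$ it gives time $O^*(q^{(3/2+\eps)k})$ for counting $q$-colorings. It gives the same bound with $q=2$ for Independent Set, and with $q=3$ for Independent Dominating Set, where we also forbid edges with both ends in state $\mathsf d$.

For general decompositions we have not determined the optimal base. One would like to reach $3^{\omega/2}$, the base known for branchwidth, and we can neither achieve this nor rule it out. An arithmetic algorithm for \eqref{eq:join} on arbitrary tables cannot do better. To see this, let $A,B,C$ be disjoint, and let the edges at the node form a perfect matching with $k/2$ edges between any two of these sets. The $3\times3$ matrix of allowed pairs of states has determinant $-1$, so up to a change of basis the join is a product of two square matrices of side $3^{k/2}$. The exponent of the join, to base $3^k$, therefore lies between $\omega/2$ and $2\omega/3$.

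After Step (1) our algorithm uses only that the network is sparse, and sparse networks include the Kronecker powers of any fixed integer tensor. Lowering $2\omega/3$ in that generality would therefore lower the exponent in Strassen's bound on asymptotic rank. Can the special form of the domination constraint be used to get closer to $\omega/2$?

\end{document}
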